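\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\phragmen{Phragm{\'e}n}
\newcommand\subsex[1]{\medskip\noindent\textbf{#1.}}
\newcommand\pfcase[2]{\smallskip\noindent\emph{Case #1: #2.}}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\title[Phragm\'en's method and Beatty sequences]
{Phragm\'en's election method for two parties and Beatty sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Janson and \"Oberg on Phragm\'en's
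election method with two parties. The theorem expresses the limiting seat
shares through the rotation number of a piecewise linear map, and shows that
the seats are eventually awarded periodically if this number is rational and
some ballots name both parties. Our proof compares the election with shifted
copies of itself, and uses nothing about periodic orbits or limit sets.
It also gives more: if all three kinds of ballots occur, then the seats of the
smaller party form a Beatty sequence. In particular, the periodicity starts
with the first seat.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}\noindent
Our aim is to give a short proof of a theorem by Janson and \"Oberg \cite{JO},
which describes an election method in terms of the map
\begin{equation}\label{f}
 f_\pm(x)=\bigl\{\{ax+b\},\{ax+b\}_+\bigr\},\qquad x\in[0,1],
\end{equation}
where $0<a\le1$ and $0\le b<1$. Here $\{x\}\in[0,1)$ and $\{x\}_+\in(0,1]$
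are congruent to $x$ modulo 1, so $f_\pm$ takes both values 0 and 1 where
$ax+b$ is an integer.

For $a<1$, the branch $x\mapsto\{ax+b\}$ is known as a contracted rotation.
Its rotation number, periodic orbits and symbolic dynamics are well
understood, see \cite{Veerman,GT,Bugeaud,BC,Coutinho,LN}, and much of this
theory is extended to $f_\pm$ in \cite{JO}. We shall see that the election
needs only one property of the map, namely that its lift preserves order.

This property is proved in Section~\ref{Sdef}. In Section~\ref{Srot} we deduce
an exact formula for certain orbits and identify the rotation number.
In Section~\ref{Sphr} we check that the election is such an orbit, which
completes the proof. No outside results are used in it.

\subsex{The election method}
In \phragmen's method \cite{Phragmen}, defined in Section~\ref{SSdef}, each
voter names a set of candidates and the seats are filled one at a time; see
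\cite{Janson} for background. In the party version, the ballots name parties,
and a party can win any number of seats. Mora and Oliver \cite{MO} observed
numerically that with two parties, the limiting seat share depends on the
votes as a Devil's staircase. The following theorem explains this.
Throughout, ties may be resolved in any way.

\begin{theorem}[{Janson and \"Oberg \cite[Theorem 1.1]{JO}}]\label{Tmain}
Let the ballots $A$, $B$ and $AB$ occur in proportions $\alpha$, $\beta$ and
$\zeta=1-\alpha-\beta$, with $\alpha+\beta>0$. Suppose that \phragmen's method
gives $n_A$ of the first $n$ seats to party $A$ and $n_B$ to party $B$.
Then the limits $p_A=\lim n_A/n$ and $p_B=\lim n_B/n=1-p_A$ exist, and:
\begin{enumerate}
\item $n_A=p_An+O(1)$ and $n_B=p_Bn+O(1)$.
\item For $\alpha\ge\beta>0$, put
\begin{equation}\label{ab}
 a:=\frac{\alpha\beta}{(1-\alpha)(1-\beta)},\qquad
 b^*:=\frac{\alpha-\beta}{\beta}+\frac{\alpha\zeta}{(1-\alpha)(1-\beta)},
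\end{equation}
$b:=\{b^*\}$ and $b_0:=\floor{b^*}$. Then $0<a\le1$, with $a<1$ if and only if
$\zeta>0$, and
\begin{equation}\label{pB}
 p_B=\frac1{2+b_0+\rho},
\end{equation}
where $\rho$ is the rotation number of \eqref{f}.
\item If $\rho$ is rational and $\zeta>0$, then the sequence of winning
parties is eventually periodic.
\end{enumerate}
\end{theorem}

We obtain this by finding the position of every seat.

\begin{theorem}\label{Texact}
Suppose that $\alpha\ge\beta>0$ and $\zeta>0$, and let the $j$th seat won by
$B$ be seat number $N_j$. Then, with $\lambda:=2+b_0+\rho$,
\begin{equation}\label{beatty}
 N_j=\floor{j\lambda}\ \text{ for all }j\ge1,
 \qquad\text{or}\qquad
 N_j=\ceil{j\lambda}-1\ \text{ for all }j\ge1.
\end{equation}
\end{theorem}

It follows that the errors in (i) are less than 1, and that the word
``eventually'' can be deleted from (iii). As far as we know,
Theorem~\ref{Texact} is new; the case $p_B=1/2$ is in \cite[Section 11]{JO}.

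\subsex{Earlier work}
The only earlier proof of Theorem~\ref{Tmain} that we know is the original one.
It reaches $f_\pm$ through five successive dynamical systems. For (iii), it
locates the rotation number by means of an explicit series, uses the series
to construct a periodic orbit, and proves that this orbit attracts all others
\cite[Sections 6, 8 and 3]{JO}. These three steps, which are of independent
interest, are replaced here by Lemma~\ref{Lbeatty}.

Several ingredients are borrowed. The variable $w$ and the blocks $A$ and $BA$
in Section~\ref{SSdyn} come from \cite{JO}. Comparing orbits of a monotone lift
is Poincar\'e's classical method; see \cite{RT,GAK} for discontinuous maps.
That orbits of such maps are coded like rotations is also well known
\cite{Veerman,GT,Coutinho}. The passage from the inequalities \eqref{near} to a
Beatty sequence is a version, for infinite sequences, of a result by Graham,
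Lin and Lin \cite{GLL}. What we add is the observation \eqref{gap} about the
initial state of the election. It gives \eqref{near} at once, whatever happens
at ties and whether or not $\rho$ is rational.

\section{Notation and a basic property}\label{Sdef}\noindent
Fix $a\in(0,1]$ and $c\in\mathbb R$, and let $b:=\{c\}$. The two branches of
$f_\pm$ have the lifts
\[
 F_-(x):=ax+(1-a)\floor x+b,\qquad F_+(x):=ax+(1-a)(\ceil x-1)+b,
\]
which commute with integer translations. As in \cite{JO}, the
\emph{rotation number} is
\begin{equation}\label{rho}
 \rho:=\lim_{j\to\infty}F_-^j(x)/j=\lim_{j\to\infty}F_+^j(x)/j .
\end{equation}
For the parameters that concern us, the proof will show that these limits
exist, agree, and do not depend on $x$.

A \emph{path} is a sequence $(u_j,N_j)_{j\ge1}$ in $\mathbb R\times\mathbb Z$
such that, for all $j$,
\begin{equation}\label{path}
 N_j\le u_j\le N_j+1,\qquad u_{j+1}=au_j+(1-a)N_j+c.
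\end{equation}
When $u_j$ is an integer there are two choices for $N_j$; these will correspond
to ties. A path remains a path if we delete some initial terms, or add the same
integer to all $u_j$ and $N_j$.

\begin{lemma}\label{Lorder}
If two paths satisfy $u_1<u_1'$, then $u_j<u_j'$ and $N_j\le N_j'$ for
every $j$.
\end{lemma}

\begin{proof}
If $u_j<u_j'$, then $N_j\le u_j<u_j'\le N_j'+1$, and thus $N_j\le N_j'$.
Since $a>0$ and $1-a\ge0$, \eqref{path} then gives $u_{j+1}<u_{j+1}'$.
\end{proof}

\section{Beatty sequences and the rotation number}\label{Srot}\noindent
We apply Lemma~\ref{Lorder} twice, first to a path and its own shifts, and then
to a path and an orbit of $F_-$ or $F_+$.

\begin{lemma}\label{Lbeatty}
Suppose that a path satisfies
\begin{equation}\label{gap}
 u_1<u_{j+1}-N_j<u_1+1,\qquad j\ge1.
\end{equation}
Then \eqref{beatty} holds for some real number $\lambda$.
\end{lemma}

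\begin{proof}
Fix $j$. By \eqref{gap}, the path $(u_{j+i}-N_j,\,N_{j+i}-N_j)_{i\ge1}$ starts
strictly between the paths $(u_i,N_i)_{i\ge1}$ and $(u_i+1,N_i+1)_{i\ge1}$.
Hence Lemma~\ref{Lorder} yields
\begin{equation}\label{near}
 N_i+N_j\le N_{i+j}\le N_i+N_j+1,\qquad i,j\ge1.
\end{equation}
Thus $N_j$ is superadditive and $N_j+1$ is subadditive, so
$jN_i\le N_{ij}<N_{ij}+1\le i(N_j+1)$. In other words,
\begin{equation}\label{strict}
 \frac{N_i}{i}<\frac{N_j+1}{j},\qquad i,j\ge1.
\end{equation}
Let $\lambda:=\sup_i N_i/i$. If the supremum is attained, then \eqref{strict}
gives $N_j\le j\lambda<N_j+1$ for all $j$. If not, it gives
$N_j<j\lambda\le N_j+1$ for all $j$. These are the two alternatives in
\eqref{beatty}.
\end{proof}

\begin{lemma}\label{Lrho}
If some path satisfies $N_j=j\lambda+O(1)$, then both limits in \eqref{rho}
exist for every $x$, and $\lambda=\floor c+\rho$.
\end{lemma}

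\begin{proof}
The numbers $u_j':=F_-^{j-1}(x)+(j-1)\floor c$ and $N_j':=\floor{u_j'}$ form a
path. Take an integer $K>|x-u_1|$. By Lemma~\ref{Lorder}, $u_j-K<u_j'<u_j+K$
for all $j$, and hence $u_j'/j\to\lambda$. For $F_+$, argue in the same way
with $N_j':=\ceil{u_j'}-1$.
\end{proof}

\section{Phragm\'en's election method}\label{Sphr}

\subsection{Definition}\label{SSdef}
All ballots have the same \emph{voting power} $t$, which is raised gradually
from 0. As soon as the unspent power on the ballots naming some party adds up
to 1, that party wins a seat, and all of this power is spent. If two parties
reach 1 together, either may be chosen. Rescaling $t$ does not affect the
outcome, so we count the ballots by their proportions.

With two parties, the ballots $AB$ are emptied at every seat. Between seats,
the state is therefore the pair $(x,y)$ of unspent powers on a ballot $A$ and
on a ballot $B$, initially $(0,0)$. Since $\alpha+\zeta=1-\beta$ and
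$\beta+\zeta=1-\alpha$, the two parties need $t$ to increase by
\begin{equation}\label{Delta}
 \Delta_A=\frac{1-\alpha x}{1-\beta}\qquad\text{and}\qquad
 \Delta_B=\frac{1-\beta y}{1-\alpha},
\end{equation}
respectively. (A party named on no ballot needs $\infty$.) The party with the
smaller need wins. The new state is $(0,y+\Delta_A)$ if $A$ wins, and
$(x+\Delta_B,0)$ if $B$ wins.

\subsection{The election as a path}\label{SSdyn}
Let $\alpha\ge\beta>0$, let $a$ and $b^*$ be given by \eqref{ab}, and put
$c:=2+b^*$. Thus $\{c\}=b$ and $\floor c=2+b_0$. Since
$(1-\alpha)(1-\beta)=\alpha\beta+\zeta$, we have $0<a\le1$, with $a<1$ exactly
when $\zeta>0$.

\begin{lemma}\label{Lelection}
If $\alpha\ge\beta>0$ and $\zeta>0$, then $B$ wins infinitely many seats, and
their numbers $N_1<N_2<\cdots$ are the second coordinates of a path that
satisfies \eqref{gap}.
\end{lemma}

\begin{proof}
Suppose that seat number $N$ is next, that the state is $(0,y)$, and that
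\[
 w:=\alpha/\beta-(1-\beta)y\ge0 .
\]
This holds at the start, where $N+w=1+\alpha/\beta$. We have
$(1-\beta)(1-\beta y)=\zeta+\beta w$, so \eqref{Delta} becomes
\[
 \Delta_A=\frac1{1-\beta},\qquad
 \Delta_B=\frac{\zeta+\beta w}{(1-\alpha)(1-\beta)}
 =\frac{\zeta+\beta w}{\zeta+\beta}\,\Delta_A .
\]
There are two possibilities.

\smallskip
\emph{Block $A$.} If $A$ wins, then $w\ge1$. The new state is
$(0,y+\Delta_A)$, so $w$ is replaced by $w-1\ge0$, and $N+w$ is unchanged.

\smallskip
\emph{Block $BA$.} If $B$ wins, then $w\le1$, and the new state is
$(\Delta_B,0)$. Put $\theta:=\alpha\Delta_B$. Since $\zeta>0$,
\begin{equation}\label{theta}
 0<\theta\le\alpha\Delta_A=\frac{\alpha}{\alpha+\zeta}<1 .
\end{equation}
For the following seat, $A$ needs $(1-\theta)/(1-\beta)$, while $B$ needs
$1/(1-\alpha)\ge1/(1-\beta)$. So $A$ wins it, leaving the state
$\bigl(0,(1-\theta)/(1-\beta)\bigr)$. Thus $w$ is replaced by
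$\alpha/\beta-1+\theta=aw+b^*>0$, and $N+w$ by
\begin{equation}\label{jump}
 N+aw+c=N+(1+\alpha/\beta)+\theta .
\end{equation}

\smallskip
After either block, the suppositions at the beginning of the proof hold again,
so the whole election splits into such blocks. There are infinitely many blocks
$BA$, because each block $A$ lowers $w$ by 1 and $w$ stays non-negative.
Let $u_j$ be the value of $N+w$ when the $j$th block $BA$ begins; at that
moment $N=N_j$ and $0\le w\le1$. The blocks $A$ do not change $N+w$, so
$u_1=1+\alpha/\beta$, and $u_{j+1}$ is given by \eqref{jump} with $N=N_j$ and
$w=u_j-N_j$. The left side of \eqref{jump} gives \eqref{path}, and the right
side together with \eqref{theta} gives \eqref{gap}.
\end{proof}

\subsection{Proof of Theorems \ref{Tmain} and \ref{Texact}}
We may interchange the parties and assume $\alpha\ge\beta$. The claims about
$a$ were checked in Section~\ref{SSdyn}.

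\pfcase1{$\beta>0$ and $\zeta>0$}
Lemmas \ref{Lelection} and \ref{Lbeatty} give \eqref{beatty} for some
$\lambda$, and Lemma~\ref{Lrho} shows that $\lambda=2+b_0+\rho$. This proves
Theorem~\ref{Texact}. In particular,
\begin{equation}\label{weak}
 j\lambda-1\le N_j\le j\lambda,\qquad j\ge1.
\end{equation}
With $N_0:=0$, we have $N_{n_B}\le n<N_{n_B+1}$, so \eqref{weak} yields
$n_B\lambda-1\le n<(n_B+1)\lambda$, that is,
\begin{equation}\label{error}
 -1<n_B-n/\lambda\le1/\lambda .
\end{equation}
Since $n_A=n-n_B$, the limits exist, and (i) and (ii) hold with
$p_B=1/\lambda$.

If $\rho$ is rational, write $\lambda=r/s$ with positive integers $r$ and $s$.
By \eqref{beatty}, $N_s\le r$ and $N_{j+s}=N_j+r$ for all $j\ge1$. Hence, for
every $n\ge1$, $B$ wins seat $n+r$ if and only if it wins seat $n$.
This proves (iii).

\pfcase2{$\beta>0$ and $\zeta=0$}
The parties share no ballots, so $A$ wins its $i$th seat at $t=i/\alpha$, and
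$B$ its $j$th at $t=j/\beta$. The number $N_j-j$ of seats won by $A$ before the
$j$th seat of $B$ thus lies in $[j\alpha/\beta-1,\,j\alpha/\beta]$.
So \eqref{weak}, and hence \eqref{error}, holds with
$\lambda=1+\alpha/\beta=2+b^*$. Here $a=1$, so $F_\pm(x)=x+b$ and $\rho=b$.
Again $\lambda=2+b_0+\rho$, and (i) and (ii) follow.

\pfcase3{$\beta=0$}
Now $\alpha>0$, and in any state $(0,y)$ we have $\Delta_A=1<\Delta_B$.
Thus $A$ wins every seat, and (i) holds with $p_A=1$.
\qed

\subsection{Examples and further remarks}

\begin{example}
Both alternatives in \eqref{beatty} occur. Let $\alpha=1/2$ and
$\beta=\zeta=1/4$, so that $a=1/3$, $c=10/3$ and $u_1=3$. The second seat is a
tie, and $N_1$ is 2 or 3. Since $u_{j+1}-N_j\in[10/3,11/3]$, we always have
$N_{j+1}=N_j+3$. Depending on the tie, $N_j=3j-1$ for all $j$, or $N_j=3j$ for
all $j$.
\end{example}

\begin{remark}
Case 2 is D'Hondt's method. The count made there shows that for D'Hondt's
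method with vote shares $1-1/\lambda$ and $1/\lambda$, the $j$th seat of $B$
has number $\floor{j\lambda}$ if $A$ wins all ties, and $\ceil{j\lambda}-1$ if
$B$ does. Theorem~\ref{Texact} can therefore be read as follows. When
$\alpha,\beta,\zeta>0$, \phragmen's method produces the same sequence of
winners as D'Hondt's method applied to the shares $p_A$ and $p_B$, with one
party winning all ties.
\end{remark}

\begin{remark}
The Devil's staircase itself, and the rationality of $p_B$ for almost all votes
and for all algebraic vote proportions, are not part of Theorem~\ref{Tmain}.
They are obtained in \cite{JO} by combining \eqref{pB} with results on how
$\rho$ depends on $(a,b)$, see also \cite{Bugeaud,BC,LN}, and we do not reprove
them.
\end{remark}

\end{document}
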